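\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[T1]{fontenc}

\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\PP}{\mathcal{PP}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\prodh}{\mathbin{\lightning}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\inv}{inv}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\par\medskip}

\title{A short proof of self-duality\\ for the deformed Hopf algebra of plane posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

ABSTRACT. Foissy deformed the Hopf algebra of plane posets with four parameters. He proved that the resulting braided Hopf algebras are generically self-dual, and that a two-parameter subfamily is isometrically isomorphic to a deformation of $\FQSym$. We give a short, self-contained proof of this theorem, over any field. Both the self-duality and the bijectivity of the isomorphism follow from one determinant, which is found by comparing two degrees.\\

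AMS CLASSIFICATION. 06A11, 16T30, 16S80.

\tableofcontents

\section*{Introduction}

Plane posets span a Hopf subalgebra $\h$ of the Hopf algebra of double posets of Malvenuto and Reutenauer \cite{MR}. It has two products, $m$ and $\prodh$ \cite{F1}. In \cite{F}, Foissy attaches to each $q=(q_1,q_2,q_3,q_4)\in K^4$ a coproduct $\Delta_q$, a dual product $m_q$ and a pairing $\langle-,-\rangle_q$ on $\h$. His main theorem has three parts.
\begin{enumerate}
\item[(A)] Both $(\h,m,\Delta_q)$ and $(\h,\prodh,\Delta_q)$ are braided Hopf algebras, and $m_q$ is associative \cite[theorem 14, proposition 23]{F}.
\item[(B)] The form $\langle-,-\rangle_q$ is a symmetric Hopf pairing on $(\h,m,\Delta_q)$. It is nondegenerate for generic $q$. For $q_2=0$, it is nondegenerate exactly when $q_1\neq0$ \cite[theorem 27, corollaries 36 and 37]{F}.
\item[(C)] For $q=(q_1,0,q_1,q_4)$, the map $\Theta$ given by linear extensions is an isomorphism from $(\h,m,\Delta_q)$ to a deformation $\FQSym_q$ of the algebra of free quasi-symmetric functions. It is an isometry for a second Hopf pairing $\langle-,-\rangle'_q$, which is nondegenerate exactly when $q_1q_4\neq0$ \cite[theorems 38 and 40, corollary 41]{F}.
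\end{enumerate}
We prove all three, in theorems \ref{A}, \ref{B} and \ref{C}, starting from the definitions. No result of the cited papers is used.\\

Two points of this theorem go beyond the verification of an identity. The first is the nondegeneracy in (B), obtained in \cite{F} from the lexicographic order on permutations, by an induction on their letters. The shortest earlier argument that we know concerns the undeformed pairing: one counts comparable pairs, studies a case of equality, and orders the basis to get a triangular matrix; see \cite[section 4]{F1} and \cite[proposition 24]{FMP}. The second point is the bijectivity of $\Theta$. It is imported in \cite{F} from \cite{F2}, where it is proved with intervals of the weak Bruhat order.

Here lemma \ref{key} settles both points, with no order on the basis and no induction. At $q=(1,0,0,0)$, the matrix of the pairing is a permutation matrix; this alone gives generic nondegeneracy. For $q_2=0$, the degree of its determinant in $q_1$ equals the total degree, so the determinant is a power of $q_1$, up to sign. At $q=(1,0,1,0)$, the matrix of the pairing is the matrix of $\Theta$, which is therefore invertible. The rest is shortened by writing every coefficient as a product over pairs of elements. The two pairings of \cite{F} become cases of one pairing, and (C) is obtained for all parameters at once, without the duality and density arguments of \cite{F}.

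Several ideas are borrowed. The use of the involution $\iota$ and of the number of comparable pairs comes from \cite{F1,FMP}, and comparing degrees is the classical way to evaluate a Vandermonde determinant. Formula (\ref{theta}), which relates $\Theta$ to the pairing, is implicit in \cite{F2} and \cite[theorem 23]{F3}, where each of its two sides is described with the weak order. Products of weights over pairs are familiar from quantum shuffles \cite{Rosso}. The bijections in proposition \ref{hopf} and in the last three steps of theorem \ref{C} are those of \cite{MR}, with weights added.\\

Section 1 recalls plane posets and their bijection with permutations. Sections 2, 3 and 4 prove (A), (B) and (C) respectively.

\section{Reminders and notations}

We work over an arbitrary field $K$, with the convention $0^0=1$. We put $[n]=\{1,\ldots,n\}$ and $N=n(n-1)/2$. A permutation $\sigma\in\Sym_n$ is identified with the word $\sigma(1)\ldots\sigma(n)$, and $\ell(\sigma)$ is its number of inversions.

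\begin{defi}
A \emph{plane poset} is a finite set $P$ with two partial orders $\leq_h$ and $\leq_r$, such that any two distinct elements satisfy exactly one of
$$x<_hy,\qquad x>_hy,\qquad x<_ry,\qquad x>_ry.$$
The unordered pair $\{x,y\}$ has \emph{colour} $h$ in the first two cases and \emph{colour} $r$ in the last two; we speak of $h$-pairs and $r$-pairs. We write $h(P)$ for the number of $h$-pairs, and $\iota(P)$ for $P$ with its two orders exchanged.
\end{defi}

Subsets of a plane poset are plane posets by restriction. Let $\PP(n)$ be the set of isomorphism classes of plane posets with $n$ elements, and let $\h$ be the graded vector space with basis $\bigsqcup_{n\geq0}\PP(n)$. The product $PQ=m(P\otimes Q)$ is the disjoint union of $P$ and $Q$, with $x<_ry$ for all $x\in P$, $y\in Q$. The product $P\prodh Q$ is defined likewise, with $x<_hy$. Both are associative, and their unit $1$ is the empty poset.

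The next lemma is known \cite{DM,F1,F2}; we include a proof.

\begin{lemma}\label{perm}
\begin{enumerate}
\item In a plane poset, the union $<$ of $<_h$ and $<_r$ is a total order. So each class in $\PP(n)$ has a unique representative on $[n]$ for which $<$ is the usual order, and we identify the class with it.
\item For $\sigma\in\Sym_n$, define $Q_\sigma$ on $[n]$ as follows: for $i<j$, put $i<_rj$ if $i$ precedes $j$ in the word $\sigma$, and $i<_hj$ otherwise. Then $\sigma\mapsto Q_\sigma$ is a bijection from $\Sym_n$ to $\PP(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Two distinct elements are related by $<$ in exactly one direction, so it is enough to exclude a cycle $x<y<z<x$. Two of its three steps would have the same colour $c$, say $x<_cy<_cz$. Then $x<_cz$, which contradicts $z<x$.

2. Each of the two relations of $Q_\sigma$ is an intersection of two total orders, so $Q_\sigma\in\PP(n)$. Let $P\in\PP(n)$. The first point, applied to $(P,\geq_h,\leq_r)$, gives a total order which agrees with $<$ exactly on the $r$-pairs. We have $P=Q_\sigma$ if and only if $\sigma$ lists $[n]$ in this order.
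\end{proof}

\section{Deformed coproducts and products}

\begin{defi}
Let $q\in K^4$. For distinct elements $x,y$ of a plane poset $P$, let $q(x,y)$ be $q_1$, $q_2$, $q_3$ or $q_4$, according as $x<_hy$, $x>_hy$, $x<_ry$ or $x>_ry$. For disjoint $A,B\subseteq P$, put $q(A,B)=\prod_{x\in A,\,y\in B}q(x,y)$. The coproduct of \cite{F} is
$$\Delta_q(P)=\sum_{A\sqcup B=P}q(A,B)\,A\otimes B.$$
The product $m_q$ is the transpose of $\Delta_q$ in the basis of plane posets.
\end{defi}

Let $s,t\in K$. By an \emph{$(s,t)$-braided Hopf algebra} we mean a graded connected algebra, which is also a graded coalgebra with $\Delta(1)=1\otimes1$, and such that, in Sweedler's notation with homogeneous terms,
$$\Delta(xy)=\sum s^{|x'||y''|}\,t^{|x''||y'|}\,x'y'\otimes x''y''.$$
This is the compatibility used in \cite{F}; for $s=1$, it is the usual one for the braiding $x\otimes y\mapsto t^{|x||y|}y\otimes x$. An antipode always exists: it is the convolution series $\sum_{k\geq0}(1\varepsilon-\mathrm{Id})^{*k}$, which is finite in each degree.

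\begin{theo}\label{A}
For all $q\in K^4$, $(\h,m,\Delta_q)$ is a $(q_3,q_4)$-braided Hopf algebra, $(\h,\prodh,\Delta_q)$ is a $(q_1,q_2)$-braided Hopf algebra, and $m_q$ is associative with unit $1$.
\end{theo}

\begin{proof}
In each of its arguments, $q(A,B)$ turns disjoint unions into products. Hence both $(\Delta_q\otimes\mathrm{Id})\Delta_q(P)$ and $(\mathrm{Id}\otimes\Delta_q)\Delta_q(P)$ are equal to
$$\sum_{A\sqcup B\sqcup C=P}q(A,B)\,q(A,C)\,q(B,C)\,A\otimes B\otimes C.$$
As $q(\emptyset,P)=q(P,\emptyset)=1$, the map $\varepsilon(P)=\delta_{P,1}$ is a counit. Transposing gives the assertion on $m_q$.

A splitting of $PQ$ consists of splittings $P=A\sqcup B$ and $Q=C\sqcup D$. It contributes $AC\otimes BD$ to $\Delta_q(PQ)$, with coefficient
$$q(A,B)\,q(C,D)\,q(A,D)\,q(C,B)=q(A,B)\,q(C,D)\,q_3^{|A||D|}\,q_4^{|B||C|}.$$
For $P\prodh Q$, the last two factors become $q_1^{|A||D|}q_2^{|B||C|}$.
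\end{proof}

\section{Self-duality}

\subsection{A family of Hopf pairings}

\begin{defi}\label{weights}
Let $q\in K^4$ and $a,b\in K$. Let $\sigma:P\to Q$ be a bijection between plane posets. Each pair $e$ of $P$ receives a weight from the following table, whose columns refer to the total orders of $P$ and $Q$:
$$\begin{array}{c|c|c}
\mbox{colours of $e$ and $\sigma(e)$}&\mbox{$\sigma$ increasing on $e$}&\mbox{$\sigma$ decreasing on $e$}\\
\hline \mbox{both $h$}&a&b\\
\mbox{different}&q_1&q_2\\
\mbox{both $r$}&q_3&q_4
\end{array}$$
Let $w(\sigma)$ be the product of these weights. We define a bilinear form on $\h$ by
$$\langle P,Q\rangle_q^{a,b}=\sum_{\sigma:P\to Q\ \mathrm{bijective}}w(\sigma).$$
\end{defi}

{\bf Examples.}
\begin{enumerate}
\item The first pairing $\langle-,-\rangle_q$ of \cite{F} is the case $a=b=q_1q_2$. Indeed, the exponent of $q_i$ in $w(\sigma)$ is then, term by term, the integer $\phi_i(\sigma)$ of \cite[definition 24]{F}. (In theorem 27 of that paper, $q_3^{\phi_4(\sigma)}$ is a misprint for $q_4^{\phi_4(\sigma)}$.)
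\item Let $q=(q_1,0,q_1,q_4)$. The second pairing $\langle-,-\rangle'_q$ of \cite{F} is the case $(a,b)=(q_1,0)$. Indeed, the columns of the table are then $(q_1,q_1,q_1)$ and $(0,0,q_4)$, so for $P,Q\in\PP(n)$ we recover its defining formula
\begin{equation}\label{second}
\langle P,Q\rangle'_q=\sum_{\sigma\in S'(P,Q)}q_1^{N-\ell(\sigma)}q_4^{\ell(\sigma)}.
\end{equation}
Here $S'(P,Q)$ is the set of $\sigma\in\Sym_n$ such that $\sigma$ is increasing on the $h$-pairs of $P$ and $\sigma^{-1}$ is increasing on the $h$-pairs of $Q$.
\end{enumerate}

\begin{prop}\label{hopf}
For all $q,a,b$, the form $\langle-,-\rangle=\langle-,-\rangle_q^{a,b}$ is homogeneous and symmetric. It is a Hopf pairing on $(\h,m,\Delta_q)$: for all $x,y,z\in\h$,
$$\langle1,z\rangle=\varepsilon(z),\qquad\langle xy,z\rangle=\langle x\otimes y,\Delta_q(z)\rangle.$$
\end{prop}

\begin{proof}
Homogeneity and the first identity are clear. The table gives the same weight to $e$ for $\sigma$ and to $\sigma(e)$ for $\sigma^{-1}$, so the form is symmetric.

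A bijection $\sigma:P_1P_2\to Q$ consists of a splitting $Q=A\sqcup B$ and of bijections $\sigma_1:P_1\to A$ and $\sigma_2:P_2\to B$. If $x\in P_1$ and $y\in P_2$, then $x<_ry$, so the weight of $\{x,y\}$ is $q(\sigma(x),\sigma(y))$. Hence $w(\sigma)=q(A,B)\,w(\sigma_1)\,w(\sigma_2)$. Summing over $\sigma$ gives the second identity.
\end{proof}

\subsection{A determinant}

\begin{lemma}\label{key}
Regard the $q_i$ as indeterminates over $\mathbb{Z}$, and let $D_n$ be the determinant of the matrix $\big(\langle P,Q\rangle_q^{0,0}\big)_{P,Q\in\PP(n)}$. Then $D_n$ is a homogeneous polynomial in $q_1,q_2$ alone, and
$$D_n(q_1,0)=\pm q_1^{N\cdot n!}.$$
\end{lemma}

\begin{proof}
Let $\sigma:P\to Q$ have nonzero weight. As $a=b=0$, no pair falls in the first row of the table. So exactly $h(P)+h(Q)$ pairs fall in the second row: the $h$-pairs of $P$ and the preimages of the $h$-pairs of $Q$. Thus each monomial of the entry $(P,Q)$ has total degree $N$, and degree $h(P)+h(Q)$ in $(q_1,q_2)$.

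A term of the determinant takes one entry from each row and each column. So each monomial of $D_n$ has total degree $N\cdot n!$, and its degree in $(q_1,q_2)$ is
$$2\sum_{P\in\PP(n)}h(P)=\sum_{P\in\PP(n)}\big(h(P)+h(\iota(P))\big)=N\cdot n!.$$
The two degrees agree, so $q_3$ and $q_4$ do not occur.

It remains to evaluate $D_n$ at $q=(1,0,0,0)$. At this point, $w(\sigma)=0$ unless $\sigma$ is increasing and changes the colour of every pair. This means that $\sigma=\mathrm{Id}$ and $Q=\iota(P)$, and then $w(\sigma)=1$. We get the permutation matrix of $\iota$, whose determinant is $\pm1$.
\end{proof}

\begin{theo}\label{B}
The form $\langle-,-\rangle_q$ is a symmetric Hopf pairing on $(\h,m,\Delta_q)$.
\begin{enumerate}
\item If $q_2=0$, it is nondegenerate exactly when $q_1\neq0$.
\item It is nondegenerate whenever the $q_i$ are algebraically independent over the prime field of $K$.
\end{enumerate}
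\end{theo}

\begin{proof}
The first assertion is a case of proposition \ref{hopf}. If $q_2=0$, then $a=b=q_1q_2=0$, so the determinant of the pairing in degree $n$ is $\pm q_1^{N\cdot n!}$. This proves 1. For general $q$, this determinant is a polynomial in $q$ with integer coefficients. It takes the value $\pm1$ at $(1,0,0,0)$, so it is a nonzero polynomial in every characteristic. This proves 2.
\end{proof}

{\bf Remark.} The lemma also gives self-duality at some points where $\langle-,-\rangle_q$ is degenerate. Up to sign, $D_n(X,1)$ is monic with integer coefficients. So if $q_2\neq0$ and $q_1/q_2$ is not integral over $\mathbb{Z}$, the Hopf pairing $\langle-,-\rangle_q^{0,0}$ is nondegenerate for all $q_3$ and $q_4$. An example over $\mathbb{Q}$ is $q=(1,2,1,5/4)$, where the determinant $2q_1q_2(q_3+q_4)-(q_1+q_2)^2$ of $\langle-,-\rangle_q$ in degree $2$ vanishes.

\section{Isomorphism with free quasi-symmetric functions}

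\subsection{The deformation of $\FQSym$}

In this section, $q=(q_1,0,q_1,q_4)$, with $q_1,q_4\in K$ arbitrary. The algebra $\FQSym$ \cite{DHT,MR1} has basis $\bigsqcup_{n\geq0}\Sym_n$. The product of $\sigma\in\Sym_k$ and $\tau\in\Sym_l$ is the sum of the shuffles of $\sigma$ with the word $(\tau(1)+k)\ldots(\tau(l)+k)$.

If $u$ is a word of distinct integers, $\st(u)$ is the permutation whose letters are in the same relative order. Let $\inv(u,v)$ count the $(x,y)$ such that $x$ is a letter of $u$, $y$ is a letter of $v$, and $x>y$. Following \cite{F}, $\FQSym_q$ is the algebra $\FQSym$ with the coproduct and the homogeneous pairing given, for $\sigma,\tau\in\Sym_n$, by
\begin{align*}
\Delta_q(\sigma)&=\sum_{\sigma=uv}q_1^{|u||v|-\inv(u,v)}q_4^{\inv(u,v)}\,\st(u)\otimes\st(v),\\
\langle\sigma,\tau\rangle'_q&=q_1^{N-\ell(\sigma)}q_4^{\ell(\sigma)}\,\delta_{\sigma,\tau^{-1}}.
\end{align*}
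The sum is over the $n+1$ ways of cutting the word $\sigma$. In \cite{F}, the integer $\inv(u,v)$ is written as $\ell(\sigma)-\ell(\st(u))-\ell(\st(v))$.

\begin{defi}
A \emph{linear extension} of a plane poset $P$ is a word listing each of its elements once, in which $x$ precedes $y$ whenever $x<_hy$. Let $L(P)$ be the set of these words. For $P\in\PP(n)$, it is a subset of $\Sym_n$, and we define $\Theta:\h\to\FQSym$ by $\Theta(P)=\sum_{\sigma\in L(P)}\sigma$.
\end{defi}

\subsection{The isomorphism}

\begin{theo}\label{C}
For all $q_1,q_4\in K$, $\FQSym_q$ is a $(q_1,q_4)$-braided Hopf algebra, and $\Theta$ is an isomorphism of braided Hopf algebras from $(\h,m,\Delta_q)$ to $\FQSym_q$. The two forms $\langle-,-\rangle'_q$ are symmetric Hopf pairings, and $\Theta$ is an isometry for them. They are nondegenerate exactly when $q_1q_4\neq0$.
\end{theo}

\begin{proof}
{\it First step: bijectivity.} Let $P\in\PP(n)$ and $\sigma\in\Sym_n$. For $\langle-,-\rangle_{(1,0,1,0)}^{0,0}$, the columns of the table in definition \ref{weights} are $(0,1,1)$ and $(0,0,0)$. So only the identity of $[n]$ can contribute to the pairing of $P$ and $Q_\sigma$. Its weight is $1$ if every $h$-pair of $P$ is an $r$-pair of $Q_\sigma$, and $0$ otherwise. By definition of $Q_\sigma$, this condition says that $\sigma\in L(P)$. Hence
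\begin{equation}\label{theta}
\Theta(P)=\sum_{\sigma\in\Sym_n}\langle P,Q_\sigma\rangle_{(1,0,1,0)}^{0,0}\;\sigma.
\end{equation}
By lemmas \ref{perm} and \ref{key}, the matrix of $\Theta$ in degree $n$ is square, with determinant $\pm1$.\\

{\it Second step: products.} No $h$-pair of $PQ$ meets both $P$ and $Q$. So the linear extensions of $PQ$ are the shuffles of those of $P$ with those of $Q$, the latter shifted by $|P|$. Hence $\Theta(PQ)=\Theta(P)\Theta(Q)$. The unit and the counit are clearly preserved.\\

{\it Third step: coproducts.} Let $P=A\sqcup B$, and let $u$ and $v$ be words listing $A$ and $B$. Then $uv\in L(P)$ if and only if $u\in L(A)$, $v\in L(B)$, and there is no $(x,y)\in A\times B$ with $x>_hy$. If the last condition fails, then $q(A,B)=0$, because $q_2=0$. If it holds, then on $A\times B$ the factor $q(x,y)$ is $q_1$ for $x<y$ and $q_4$ for $x>y$, so
$$q(A,B)=q_1^{|u||v|-\inv(u,v)}q_4^{\inv(u,v)}.$$
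Therefore
$$\Delta_q(\Theta(P))=\sum_{A\sqcup B=P}q(A,B)\sum_{u\in L(A),\ v\in L(B)}\st(u)\otimes\st(v)=(\Theta\otimes\Theta)\Delta_q(P).$$

{\it Fourth step: pairings.} A permutation lies in $L(P)$ if and only if its inverse is increasing on the $h$-pairs of $P$. So $S'(P,Q)$ is the set of $\sigma$ such that $\sigma^{-1}\in L(P)$ and $\sigma\in L(Q)$. As $\ell(\sigma^{-1})=\ell(\sigma)$, formula (\ref{second}) reads $\langle P,Q\rangle'_q=\langle\Theta(P),\Theta(Q)\rangle'_q$.\\

Thus $\Theta$ is a graded bijection which preserves all the structures. It carries the conclusions of theorem \ref{A} and proposition \ref{hopf} over to $\FQSym_q$. Finally, the matrix $\big(\langle\sigma,\tau^{-1}\rangle'_q\big)_{\sigma,\tau\in\Sym_n}$ is diagonal, with entries $q_1^{N-\ell(\sigma)}q_4^{\ell(\sigma)}$. These are all nonzero if $q_1q_4\neq0$, and for $n=2$ they are $q_1$ and $q_4$.
\end{proof}

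\begin{thebibliography}{99}

\bibitem{DHT}
G.~Duchamp, F.~Hivert and J.-Y.~Thibon, \emph{Noncommutative symmetric functions VI. Free quasi-symmetric functions and related algebras}, Internat. J. Algebra Comput. \textbf{12} (2002), 671--717.

\bibitem{DM}
B.~Dushnik and E.~W.~Miller, \emph{Partially ordered sets}, Amer. J. Math. \textbf{63} (1941), 600--610.

\bibitem{F1}
L.~Foissy, \emph{Algebraic structures on double and plane posets}, arXiv:1101.5231, 2011.

\bibitem{F2}
L.~Foissy, \emph{Plane posets, special posets, and permutations}, arXiv:1109.1101, 2011.

\bibitem{F}
L.~Foissy, \emph{Deformation of the Hopf algebra of plane posets}, arXiv:1204.3203, 2012.

\bibitem{F3}
L.~Foissy, \emph{Bruhat order on plane posets and applications}, arXiv:1211.5449, 2012.

\bibitem{FMP}
L.~Foissy, C.~Malvenuto and F.~Patras, \emph{A theory of pictures for quasi-posets}, arXiv:1612.00303, 2016.

\bibitem{MR1}
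C.~Malvenuto and C.~Reutenauer, \emph{Duality between quasi-symmetric functions and the Solomon descent algebra}, J. Algebra \textbf{177} (1995), 967--982.

\bibitem{MR}
C.~Malvenuto and C.~Reutenauer, \emph{A self-dual Hopf algebra on double partially ordered sets}, arXiv:0905.3508, 2009.

\bibitem{Rosso}
M.~Rosso, \emph{Quantum groups and quantum shuffles}, Invent. Math. \textbf{133} (1998), 399--416.

\end{thebibliography}

\end{document}
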